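# Sharp Convergence Thresholds for Local Voltage Control under AC Power Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Farivar, Liu, Chen and Low analyzed local Volt/VAR control on a linearized power flow model. We remove the linearization. On lossy radial feeders we identify a loop gain $L$, computed from one power flow solution, such that non-incremental control converges globally for all monotone control functions of given slopes when $L<1$. The pseudo-gradient control does so for stepsizes $\gamma<2/(1+L)$, under an explicit bound on $L$ that cannot be dropped and that is not needed at light load. Both thresholds are sharp under checkable conditions, which for feeders with forward real flows hold up to voltage collapse. We also give a loading condition with optimal constant under which the equilibrium is unique and can be stabilized for any slopes, on meshed and multiphase networks as well.

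## I. Introduction

An inverter under local Volt/VAR control sets its reactive power from its own voltage. This needs no communication, but the feeder couples the inverters, and steep control functions can make them oscillate. The coupling grows with the load. A linearized model misses this effect and can certify a controller that is unstable on the actual feeder.

### A. Inverter-Based Voltage Regulation

Earlier analyses fall into three groups.

1. *Linearized models.* Let $X$ be the reactance matrix and $A$ the diagonal matrix of slope bounds. Zhou et al. [1] characterize the equilibrium by a convex program. They prove convergence of non-incremental control when $\sigma_{\max}(AX)<1$, and give the bound $\gamma<2/(1+\lambda_{\max}(AX))$ for pseudo-gradient control (Theorems 1, 3 and 7 of the arXiv version). The condition $A^{-1}\succ X$ goes back to [2]. Later work on learned and coordinated controllers [3]–[5] keeps the linearization, which yields only local conclusions for the AC model.

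2. *Nonlinear models.* Zhou et al. [6] give sufficient conditions of contraction type. Zhang et al. [7] study unconstrained integral control and reduce their test to the peak demand by approximating the sensitivity matrix. Khan and Nazaripouya [8] certify that an equilibrium exists.

3. *Structure of power flow.* Monotone iterations and M-matrix properties of radial networks appear in [9], [10], series expansions in [11], and monotonicity domains in [12]. The sign change of the voltage sensitivity on one line is computed in [13].

We know of no earlier sharp threshold for global convergence under AC power flow.

### B. Reverse and Forward Engineering

With losses the sensitivity matrix $J=\partial v/\partial q$ is neither constant nor symmetric, so the objective function of [1] is unavailable. We replace it by a Lyapunov function that needs no symmetry, and obtain the following.

- The equilibrium is unique under a loading condition with optimal constant (Theorem 1).
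- Non-incremental control has threshold $L=1$, where $L=\rho(AJ^\star)$ and $J^\star$ is a worst-case sensitivity matrix (Theorem 2).
- Pseudo-gradient control has threshold $\gamma=2/(1+L)$ whenever $\tau L<1$, where $\tau\le1$ measures the relative error of the linear model (Theorem 4, the main result).
- For arbitrary slopes there are explicit stabilizing stepsizes, and at light load the threshold is again $2/(1+L)$ (Theorem 5).

Sharpness refers to the class of all monotone control functions with the given slope bounds, with arbitrary voltage set-points.

Section II describes the model. Section III treats the equilibrium and the non-incremental control, and Section IV the pseudo-gradient control. Section V gives examples, and Section VI concludes.

## II. Network Model and Local Voltage Control

Consider a tree on the buses $\mathcal N\cup\{0\}$, with $v_0=1$. Subtrees at bus 0 decouple, so we assume that bus 0 has degree one. Line $j$ joins bus $j$ to its parent $j^-$ and has resistance $r_j\ge0$ and reactance $x_j>0$.

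### A. Notation

| Symbol | Meaning |
|---|---|
| $\mathcal L_i$ | lines on the path from bus 0 to bus $i$ |
| $\beta(j)$ | bus $j$ and its descendants |
| $\mathcal C$ | buses with an inverter |
| $\Omega$ | $\prod_{i\in\mathcal C}[q_i^{\min},q_i^{\max}]$, with $q_i^{\min}<q_i^{\max}$ |
| $s_i$, $v_i$ | net complex injection and voltage magnitude at bus $i$ |
| $T$ | $T_{ej}=1$ if $e\in\mathcal L_j$ and $0$ otherwise, for $j\in\mathcal C$ |
| $D_x$, $X$ | $\operatorname{diag}(x_e)$ and $T^\top D_xT$ |
| $\rho(\cdot)$, $\mathbf I$ | spectral radius, identity matrix |

Inequalities and absolute values of vectors and matrices are entrywise, and $\succ$ is the positive definite order. We write $t^\pm=\max\{\pm t,0\}$ for real $t$.

The matrix $X$ is positive definite with positive entries. Its inverse is a Schur complement of a grounded Laplacian, so it has nonpositive off-diagonal entries.

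### B. Branch Flow Model

Only the inverter outputs $q\in\Omega$ vary. Let $\xi=(\hat P,\hat Q)$ collect the lossless flows $\hat P_j+\mathrm i\hat Q_j=-\sum_{k\in\beta(j)}s_k$. The exact DistFlow equations are

$$
\begin{aligned}
&P_j=\hat P_j+\sum_{k\in\beta(j)}r_k\ell_k,\qquad Q_j=\hat Q_j+\sum_{k\in\beta(j)}x_k\ell_k,\\
&v_{j^-}^2-v_j^2=2(r_jP_j+x_jQ_j)-(r_j^2+x_j^2)\ell_j,\qquad \ell_jv_{j^-}^2=P_j^2+Q_j^2 .
\end{aligned}\tag{1}
$$

Put $\bar\xi=\max_{q\in\Omega}|\xi(q)|$, componentwise. Except in Theorem 1 and its consequences, we assume throughout that this loading stops short of voltage collapse.

**Assumption 1.** For some $\xi^\sharp>\bar\xi$, (1) has a solution with positive voltages.

Call a power series *positive* if its coefficients are nonnegative.

**Lemma 1.** On $|\xi|\le\xi^\sharp$, (1) has a solution in which each $v_{j^-}-v_j$ is an absolutely convergent positive series in $\xi$. The series has no constant term, and its linear part is $r_j\hat P_j+x_j\hat Q_j$.

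*Proof.* After eliminating $P$ and $Q$, the drop $\delta_j=v_{j^-}^2-v_j^2$ is a linear form in $(\xi,\ell)$ with nonnegative coefficients. So is $\Delta_i=1-v_i^2$. The last equation of (1) becomes $\ell=\Phi(\xi,\ell)$, where

$$\Phi_j=(P_j^2+Q_j^2)\sum_{m\ge0}\Delta_{j^-}^m$$

is positive and has no terms of degree below two. The iterates $\ell^{m+1}=\Phi(\xi,\ell^m)$, $\ell^0=0$, therefore increase coefficientwise to a formal positive solution.

Let $\ell^\sharp$ be the solution in Assumption 1. By induction, $\ell^m(\xi^\sharp)\le\ell^\sharp$. Hence the formal solution converges at $\xi^\sharp$, with $\Delta_i<1$ there, and it solves (1) for $|\xi|\le\xi^\sharp$. Finally, the series

$$1-v_i=1-\sqrt{1-\Delta_i},\qquad v_{j^-}-v_j=\frac{\delta_j}{2-(1-v_{j^-})-(1-v_j)}$$

are positive and converge at $\xi^\sharp$. ∎

This solution is the continuation of the no-load solution, and $v(q)$ refers to it. For $i,j,k\in\mathcal C$ and lines $e,e'$, define

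$$J_{ij}=\frac{\partial v_i}{\partial q_j},\qquad H_{ijk}=-\frac{\partial J_{ij}}{\partial q_k},\qquad \Gamma_{ee'}=\frac{\partial(v_{e^-}-v_e)}{\partial\hat Q_{e'}} .$$

We regard these as functions of $\xi$ or of $q$. Since $\partial\hat Q/\partial q=-T$, all three are positive series in $\xi$. Moreover $J=T^\top\Gamma T$, and $\Gamma=D_x$ at $\xi=0$. Any of these series $g$ satisfies

$$|g(\xi)-g(0)|\le g(\bar\xi)-g(0)\qquad\text{for }|\xi|\le\bar\xi. \tag{2}$$

Let $\bar J=J(\bar\xi)$, and measure the error of the linear model by

$$\theta=\max_{i,j}\frac{\bar J_{ij}}{X_{ij}}-1,\qquad \tau=\min\Big\{1,\frac{2\theta}{1+\theta}\Big\}.$$

By (2), for all $q\in\Omega$,

$$|J(q)|\le\bar J\le(1+\theta)X,\qquad J(q)\ge(1-\theta)X. \tag{3}$$

The term $\Delta_i^2/8$ of $1-v_i$ contributes $X_{ij}\sum_{e\in\mathcal L_i}x_e\hat Q_e$ to $J_{ij}$. Hence $\theta>0$, and $H_{ijk}\ge X_{ij}X_{ik}>0$ at $\xi=0$.

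**Definition 1.** The corner $q^{\min}$ is *dominant* if $J(q^{\min})>0$ and $|J(q)|\le J(q^{\min})$ on $\Omega$. Let $J^\star=J(q^{\min})$ in that case, and $J^\star=\bar J$ otherwise.

In both cases $J^\star>0$ and $|J(q)|\le J^\star\le\bar J$.

**Lemma 2.** The corner is dominant if either

(a) $\xi(q^{\min})=\bar\xi$, or

(b) $\theta<1$ and $H(\bar\xi)\le2H(0)$.

*Proof.* Case (a) follows from (3). In case (b), (3) gives $J>0$ and (2) gives $H\ge0$. Thus $J$ is non-increasing in every $q_k$. ∎

Condition (a) holds at any loading allowed by Assumption 1 if $\hat P\ge0$, the reactive loads are nonnegative, and the inverter limits are symmetric as in [1]. Condition (b) allows reverse real flows, and it holds whenever $\bar\xi$ is small.

### C. Local Volt/VAR Control

Fix $A=\operatorname{diag}(\alpha_i)$ with $\alpha_i>0$. Control functions $f_i:\mathbb R\to\mathbb R$ are *admissible* if $f_i$ is non-increasing and $\alpha_i$-Lipschitz. This includes the functions of [1], with the nominal voltage absorbed into $f_i$. The pseudo-gradient control is

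$$\mathcal D_3:\qquad q_i(t+1)=\big[(1-\gamma)q_i(t)+\gamma f_i\big(v_i(q(t))\big)\big]_{\Omega_i},$$

where $[\,\cdot\,]_{\Omega_i}$ is the projection onto $[q_i^{\min},q_i^{\max}]$. The non-incremental control $\mathcal D_1$ is the case $\gamma=1$. For every $\gamma>0$, the equilibria are the solutions of

$$q_i=[f_i(v_i(q))]_{\Omega_i},\qquad i\in\mathcal C. \tag{4}$$

**Definition 2.** The system is *globally stable* if it has a unique equilibrium, which is Lyapunov stable and attracts every trajectory in $\Omega$ at a geometric rate.

## III. Reverse Engineering

### A. Equilibrium

The first result does not need a tree. Let voltage and current phasors satisfy $I=YV+I^0$ and $s_i=V_i\bar I_i$, where $Y$ is complex symmetric and $I^0$ is fixed. This covers meshed networks and wye-connected multiphase networks, with one index per bus and phase.

Put $B=-\operatorname{Im}Y$. For our feeder, $B$ is the grounded Laplacian with weights $x_e/(r_e^2+x_e^2)$.

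**Theorem 1.** Let $V(q)$ be a $C^1$ power flow solution on $\Omega$ with nonzero entries. Suppose that

$$B\succ\operatorname{diag}\big(|s_i|/v_i^2\big)\qquad\text{for all }q\in\Omega. \tag{5}$$

Then (4) has exactly one solution for all continuous non-increasing $f_i$.

*Proof.* By compactness there is $\mu>0$ such that

$$B\succeq\operatorname{diag}\big((|s_i|+\mu)/v_i^2\big)\quad\text{on }\Omega. \tag{6}$$

Let $u=(\log v_i)_{i\in\mathcal C}$. Differentiate along a direction $d$ in $q$, setting $d_i=0$ outside $\mathcal C$, and put $\omega_i=\dot V_i/V_i$. Then

$$\mathrm i\,d_i=s_i\omega_i+V_i\overline{\dot I_i}.$$

Multiply by $\omega_i$, sum over $i$, and take imaginary parts. Since $\operatorname{Re}\omega_i=\dot v_i/v_i$ and $Y$ is symmetric,

$$d^\top\dot u=\dot V^*B\dot V+\operatorname{Im}\sum_is_i\omega_i^2\ \ge\ \mu\sum_i|\omega_i|^2\ \ge\ \mu\|\dot u\|_2^2. \tag{7}$$

Integrating along a segment and using Jensen's inequality gives

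$$(q'-q)^\top\big(u(q')-u(q)\big)\ge\mu\|u(q')-u(q)\|_2^2 .$$

For two solutions of (4), every term of the inner product is nonpositive. So their voltages at the inverters agree, and (4) gives $q=q'$. Existence follows from Brouwer's theorem. ∎

**Remark 1.** Suppose that each $f_i$ takes some value in $\Omega_i$, and define the convex cost

$$C(q)=\sum_i\sup_{\eta}\Big\{\int_0^\eta f_i(e^t)\,dt-q_i\eta\Big\}.$$

Then (4) is the variational inequality on $\Omega$ for the operator $\partial C+u$, which is monotone by (7). If $\operatorname{Re}Y=0$, the computation of (7) with two different directions shows that $\partial u/\partial q$ is symmetric. In that case $u=\nabla\Psi$ with $\Psi$ convex, and the equilibrium minimizes $C+\Psi$. This is the exact counterpart of the optimization model in [1].

### B. Dynamics

Return to the radial feeder, and define the *loop gain*

$$L=\rho(AJ^\star).$$

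**Lemma 3.** Suppose that the corner is dominant and $\gamma>2/(1+L)$. Then $\mathcal D_3$ has an unstable equilibrium for some admissible affine $f$.

*Proof.* Take an interior point $q^\circ$ close to $q^{\min}$. Then $AJ(q^\circ)$ has a Perron root $L^\circ$ with $\gamma(1+L^\circ)>2$. Let

$$f_i(v)=q_i^\circ-\alpha_i\big(v-v_i(q^\circ)\big).$$

The point $q^\circ$ is an equilibrium, and the projection is inactive near it. The Jacobian $(1-\gamma)\mathbf I-\gamma AJ(q^\circ)$ has the eigenvalue $1-\gamma-\gamma L^\circ<-1$. ∎

**Theorem 2.** If $L<1$, then $\mathcal D_1$ is globally stable for every admissible $f$. If $L>1$ and the corner is dominant, it has an unstable equilibrium for some admissible $f$.

*Proof.* The update map $g$ satisfies $|g(q)-g(q')|\le AJ^\star|q-q'|$. Choose $c>0$ with $AJ^\star c=Lc$. Then $g$ is $L$-Lipschitz in the norm $\max_i|d_i|/c_i$, which proves the first claim. The second is Lemma 3. ∎

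### C. Limitation of the Non-Incremental Control

Under Lemma 2(a) we have $J^\star=\bar J>X$, so $L>\lambda_{\max}(AX)$. The restriction on slopes observed in [1] is therefore strictly more severe under AC power flow. We next determine how far a smaller stepsize relaxes it.

## IV. Forward Engineering: The Stepsize Threshold

### A. A Lyapunov Function for the Pseudo-Gradient Control

Pointwise eigenvalue tests, as in the proof of [1, Theorem 7], do not by themselves give global convergence. We use a storage function for each inverter instead. The idea is adapted from the continuous-time theory of stable games and $\delta$-passivity [14], [15]. Here it must handle a finite stepsize and the projection without any loss in the constant.

Fix an inverter and drop its index. Let $0<\gamma\le1$ and $k=\gamma\alpha$, and define the increment

$$\chi(q,\eta)=[(1-\gamma)q+\gamma f(\eta)]_\Omega-q.$$

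Choose $[\eta_0,\eta_1]$ to contain every point within $(q^{\max}-q^{\min})/k$ of an attainable voltage. Put

$$S(q,v)=2k\int_v^{\eta_1}\chi(q,\eta)^+d\eta+2k\int_{\eta_0}^v\chi(q,\eta)^-d\eta .$$

**Lemma 4.** Let $q\in\Omega$, and let $v,v'$ be attainable voltages. Write $S=S(q,v)$, $d=\chi(q,v)$ and $e=(1-\gamma)d-k(v'-v)$. Then $S\ge d^2$, $S=0$ if $d=0$, and

$$S(q+d,v')\le\min\{S-d^2,\ (1-\gamma)S\}+e^2. \tag{8}$$

*Proof.* The function $\chi=\chi(q,\cdot)$ is non-increasing and $k$-Lipschitz. If $d=0$, this gives $S=0$ and $S(q,v')\le e^2$. By symmetry we may now assume $d>0$.

Let $\chi_0(\eta)=d-k(\eta-v)$. Then $\chi\le\chi_0$ for $\eta\le v$, and $\chi_0\le\chi\le d$ for $\eta\ge v$. Hence

$$S=2k\int_v^{\eta_1}\chi^+\ \ge\ 2k\int_v^{\eta_1}\chi_0^+=d^2 .$$

Note that $\chi_0(v')-\gamma d=e$. We bound the two integrals in $S(q+d,v')$ separately.

*Negative part.* Since $d>0$, we have $\gamma(f(v)-q)\ge d$. The unprojected increment at $(q+d,\eta)$ therefore satisfies

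$$\gamma\big(f(\eta)-q-d\big)\ge(1-\gamma)d-k(\eta-v)^+ .$$

Projection only moves an increment toward zero. Thus $\chi(q+d,\cdot)^-\le(\chi_0-\gamma d)^-$, and this part contributes at most $(e^-)^2$.

*Positive part.* Projection is non-decreasing and 1-Lipschitz, so $\chi(q+d,\cdot)\le\chi-\gamma d$. Write

$$(\chi-\gamma d)^+=(\chi_0-\gamma d)^++g .$$

The first term contributes at most $(e^+)^2$. For $\eta\le v$ we have $g\le0$. For $\eta\ge v$,

$$0\le g\le\min\{\chi^+-\chi_0^+,\ (1-\gamma)\chi^+\}.$$

The first upper bound holds because $t^+-(t-\gamma d)^+$ is non-decreasing in $t$, and the second because $\chi\le d$. So $g$ contributes at most $\min\{S-d^2,(1-\gamma)S\}$. ∎

The next criterion applies to any $C^1$ voltage map on $\Omega$.

**Theorem 3.** Let $\|d\|^2=\sum_iw_id_i^2$ with fixed weights $w_i>0$. Suppose that $0\le\sigma<1$, $\sigma\le\Lambda$, and

$$\Big\|AJ(q)-\frac{\Lambda-\sigma}2\,\mathbf I\Big\|\le\frac{\Lambda+\sigma}2\qquad\text{for all }q\in\Omega. \tag{9}$$

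Then $\mathcal D_3$ is globally stable for every admissible $f$ and every $0<\gamma<2/(1+\Lambda)$.

*Proof.* By (9), $\|AJ\|\le\Lambda$. If $\gamma>1$, the update map has Lipschitz constant at most $\gamma-1+\gamma\Lambda<1$, and we are done.

Let $\gamma\le1$. By (9),

$$\|(1-\gamma)\mathbf I-\gamma AJ(q)\|\le\kappa:=\max\{1-\gamma(1-\sigma),\ \gamma(1+\Lambda)-1\}<1 .$$

Integration along a segment gives

$$\big\|(1-\gamma)(q'-q)-\gamma A\big(v(q')-v(q)\big)\big\|\le\kappa\|q'-q\|. \tag{10}$$

Let $\mathcal S(q)=\sum_iw_iS_i(q_i,v_i(q))$. In (8), bound the minimum by $\kappa^2(S-d^2)+(1-\kappa^2)(1-\gamma)S$, and sum over the inverters. By (10), $\|e\|\le\kappa\|d\|$, so

$$\mathcal S(q(t+1))\le\big(1-\gamma(1-\kappa^2)\big)\,\mathcal S(q(t)).$$

Since $\|q(t+1)-q(t)\|^2\le\mathcal S(q(t))$, every trajectory converges geometrically to an equilibrium. Its length is at most a constant times $\mathcal S(q(0))^{1/2}$. As $\mathcal S$ is continuous and vanishes at equilibria, they are Lyapunov stable.

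Finally, let $q,q'$ solve (4). Whenever $q_i'\ne q_i$, the number $-\alpha_i(v_i(q')-v_i(q))$ has the sign of $q_i'-q_i$ and at least its modulus. The left side of (10) is then at least $\|q'-q\|$, which forces $q=q'$. ∎

For $\sigma=0$, condition (9) reads

$$\|AJd\|^2\le\Lambda\,\langle d,AJd\rangle\qquad\text{for all }d. \tag{11}$$

In the linear model this holds with $w_i=1/\alpha_i$ and $\Lambda=\lambda_{\max}(AX)$. So Theorem 3 contains a global proof of [1, Theorem 7].

### B. The Sharp Threshold

**Theorem 4.** Suppose that $\tau L<1$. Then $\mathcal D_3$ is globally stable for every admissible $f$ whenever

$$0<\gamma<\frac2{1+L}.$$

If the corner is dominant and $\gamma>2/(1+L)$, it has an unstable equilibrium for some admissible $f$.

The hypothesis $\tau L<1$ is automatic when $1\le\gamma<2/(1+L)$, because then $L<1$. The proof compares $J$ with $X$ in the manner of Dirichlet form comparisons for Markov chains [16].

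*Proof.* The second claim is Lemma 3. For the first, we verify (9) with $\Lambda=L$ and $\sigma=\tau L$.

*Step 1: coordinates.* Choose positive vectors with $J^\star A\phi=L\phi$ and $J^{\star\top}A\psi=L\psi$. Put $\pi_i=\alpha_i\phi_i\psi_i$, write $d_i=\alpha_i\phi_iy_i$, and use the norm $\|y\|^2=\sum_i\pi_iy_i^2$. For a matrix $M$, let

$$M^\flat_{ij}=\alpha_i\psi_iM_{ij}\alpha_j\phi_j/L .$$

Both the row sums and the column sums of $(J^\star)^\flat$ equal $\pi$.

Fix $q$ and let $F=J(q)^\flat$. In the coordinates $y$, the matrix $AJ(q)/L$ sends $y$ to $m$, where $m_i=\pi_i^{-1}\sum_jF_{ij}y_j$. Expanding squares shows that (9) is equivalent to

$$\|y\|^2-\|m\|^2\ge\frac{1-\tau}{1+\tau}\,\|y-m\|^2. \tag{12}$$

If $\tau=1$, this follows by summing the Cauchy–Schwarz bound $\pi_im_i^2\le\sum_j|F_{ij}|y_j^2$.

Now let $\tau<1$, so that $\theta<1$, and put $G=(1-\theta)X^\flat$. By (3),

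$$(1-\tau)(J^\star)^\flat\le G\le F\le(J^\star)^\flat .$$

Hence the row sums $a$ and the column sums $b$ of $G$ lie between $(1-\tau)\pi$ and $\pi$. Let $z_i=a_i^{-1}\sum_jG_{ij}y_j$.

*Step 2: an inequality for $G$.* The matrix $K=\operatorname{diag}(b)\,G^{-1}\operatorname{diag}(a)$ has nonpositive off-diagonal entries, because $X^{-1}$ does. Its row sums are $b$, its column sums are $a$, and $(Kz)_i=b_iy_i$. Therefore

$$\sum_ib_iy_iz_i=\frac12\sum_i(a_i+b_i)z_i^2-\frac12\sum_{i\ne j}K_{ij}(z_i-z_j)^2\ \ge\ \frac12\sum_i(a_i+b_i)z_i^2 .$$

Rearranging gives

$$\sum_ib_i(y_i-z_i)^2\le\sum_ib_iy_i^2-\sum_ia_iz_i^2=\sum_{i,j}G_{ij}(y_j-z_i)^2. \tag{13}$$

*Step 3: passage to $F$.* Row $i$ of $F-G$ is nonnegative with sum at most $\pi_i-a_i$. By Cauchy–Schwarz,

$$(\pi_im_i-a_iz_i)^2\le(\pi_i-a_i)\sum_j(F-G)_{ij}y_j^2 .$$

It follows that

$$\sum_jF_{ij}y_j^2-\pi_im_i^2\ \ge\ \sum_jG_{ij}(y_j-z_i)^2+\frac{a_i\pi_i}{\pi_i-a_i}(z_i-m_i)^2 .$$

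If $a_i=\pi_i$, then $z_i=m_i$ and the last term is read as zero.

Sum over $i$. The column sums of $F$ are at most $\pi$, so (13) and the lower bounds on $a$ and $b$ give

$$\|y\|^2-\|m\|^2\ge(1-\tau)\Big(\|y-z\|^2+\frac1\tau\|z-m\|^2\Big)\ge\frac{1-\tau}{1+\tau}\|y-m\|^2 .$$

The last step uses the triangle and Cauchy–Schwarz inequalities. This proves (12). ∎

### C. Arbitrarily Steep Control Functions

Example 3 below shows that the hypothesis $\tau L<1$ cannot simply be deleted. It can be replaced by conditions that involve only the network and its loading. Define

$$\nu=\big\|D_x^{-1/2}\,\Gamma(\bar\xi)\,D_x^{-1/2}-\mathbf I\big\|_2,$$

which tends to zero with $\bar\xi$.

**Theorem 5.** In each case below, $\mathcal D_3$ is globally stable for every $A$, every admissible $f$, and every $0<\gamma<2/(1+\Lambda)$.

(i) The network is as in Theorem 1, (6) holds, and $\Lambda=\mu^{-1}\max_i\big(\alpha_i\max_\Omega v_i\big)$.

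(ii) The network is radial, $\nu\le1$, and $\Lambda=(1+\nu)\lambda_{\max}(AX)$.

(iii) The network is radial, $\|\bar\xi\|_\infty\le\varepsilon$, and $\Lambda=L$. Here $\varepsilon>0$ depends only on the feeder and on $\mathcal C$.

In case (iii) the bound on $\gamma$ is sharp.

*Proof.* We verify (11) and apply Theorem 3.

(i) Use $u=\log v$ in place of $v$. On the range of $u_i$, the function $f_i(e^{u_i})$ has Lipschitz constant $\tilde\alpha_i=\alpha_i\max_\Omega v_i$. Extend it by constants outside this range. Then (7) gives (11) for the slopes $\tilde\alpha_i$ and weights $1/\tilde\alpha_i$.

(ii) Write $\Gamma=D_x^{1/2}(\mathbf I+N)D_x^{1/2}$. By (2), $\|N\|_2\le\nu$. For $g=D_x^{1/2}Td$,

$$(1+\nu)g^\top(\mathbf I+N)g-\|(\mathbf I+N)g\|_2^2=\nu\|g\|_2^2-(1-\nu)g^\top Ng-\|Ng\|_2^2\ge0 .$$

Since $Jd=T^\top D_x^{1/2}(\mathbf I+N)g$ and $d^\top Jd=g^\top(\mathbf I+N)g$, we obtain

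$$(Jd)^\top A\,Jd\le\lambda_{\max}(AX)\,\|(\mathbf I+N)g\|_2^2\le\Lambda\,d^\top Jd .$$

This is (11) with $w_i=1/\alpha_i$.

(iii) For small $\varepsilon$ the corner is dominant by Lemma 2(b), so sharpness follows from Lemma 3.

Let $A$ range over the compact set of nonnegative diagonal matrices of trace one. For small $\xi$, the matrix $J(\xi)$ is positive and invertible. So $J(\xi)A$ has a simple Perron root $\lambda>0$, and there are positive unit vectors with

$$J(\xi)A\phi=\lambda\phi,\qquad J(\xi)^\top A\psi=\lambda\psi .$$

These depend continuously on $(A,\xi)$. Put $W=\operatorname{diag}(\psi_i/\phi_i)$, and let $M(A,\xi,\xi')$ be the symmetric part of

$$W\big(J(\xi')^{-1}-A/\lambda\big).$$

The two eigenvector equations give $M(A,\xi,\xi)\phi=0$.

At $\xi=\xi'=0$ we have $W=\mathbf I$ and $M=X^{-1}-A/\lambda$. This matrix is positive semidefinite, with kernel spanned by $\phi$. By compactness, for small $\xi,\xi'$ and uniformly in $A$, the least eigenvalue $\zeta$ of $M$ is simple and the other eigenvalues are positive. In particular $\zeta(A,\xi,\xi)=0$.

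The derivative of $\zeta$ as $\xi'$ moves in the direction of increasing $q_k$ is jointly continuous. At $\xi=\xi'=0$ it equals

$$\lambda^{-2}\sum_{i,j}(A\phi)_i\,H_{ijk}(0)\,(A\phi)_j>0 .$$

It is therefore positive on a neighborhood of the origin that does not depend on $A$. Taking $\xi=\xi(q^{\min})$ and $\xi'=\xi(q)$, we conclude that $M\succeq0$ for all $q\in\Omega$.

The ratio $A/\lambda$ is unchanged by scaling $A$. So for any $A$ and $h=J(q)d$ we have $h^\top WAh\le L\,h^\top Wd$. This is (11) with $w_i=W_{ii}/\alpha_i$. ∎

Under Lemma 2(a), the stepsize bound in (ii) is within a factor $1+\nu$ of the best possible, by Lemma 3 and $L\ge\lambda_{\max}(AX)$.

## V. Examples

Consider one line with impedance $r+\mathrm ix$, no real injection, and net reactive injection $q$. Then (1) gives

$$v^4-(1+2xq)v^2+(r^2+x^2)q^2=0,\qquad J=\frac{xv^2-(r^2+x^2)q}{v\,(2v^2-1-2xq)} .$$

**Example 1 (the linear test is unsafe).** For $r=0$ we get $J=x/(2v-1)$. Take $f(v)=-\alpha(v-1)$ with $\alpha x=0.95$, which satisfies the condition of [1]. Add a reactive load that places an interior equilibrium at $v=0.95$. The multiplier of $\mathcal D_1$ there is $-19/18$, so the equilibrium is unstable.

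For scale, if the voltage at $\bar\xi$ is $0.95$, then $\theta=\nu=1/9$ and $\tau=1/5$.

**Example 2 (the constant in (5) is optimal).** Let $r>0$. Here $B=x/(r^2+x^2)$, and on the high-voltage branch $J<0$ exactly when $q/v^2>B$. Equality holds at the regular point $q_0=x/r^2$, $v^2=(r^2+x^2)/r^2$, and $q/v^2$ is increasing there.

Let $\Omega$ be a short interval just to the right of $q_0$. Then $v$ is strictly decreasing on $\Omega$. Take $f$ to be its inverse, extended by constants. Every point of $\Omega$ is an equilibrium, although $|s|/v^2$ exceeds $B$ by an arbitrarily small factor.

**Example 3 (the constant in $\tau L<1$ is optimal).** Let $r=1$ and $\Omega=[-\tfrac14,\tfrac14]$, and let $x\to0$. Assumption 1 and Lemma 2(a) hold for small $x$. The function $J$ tends to the odd function $-q/(v\sqrt{1-4q^2})$. Hence $J(\tfrac14)/J^\star\to-1$, and eventually $\tau=1$.

Fix any $L>1$ and put $\alpha=L/J^\star$. For small $x$ there is an interior point $q^\circ$ with $\alpha J(q^\circ)<-1$. The affine control function from the proof of Lemma 3 then has multiplier

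$$1-\gamma\big(1+\alpha J(q^\circ)\big)>1\qquad\text{for every }\gamma>0 .$$

No stepsize stabilizes it, so Theorem 4 is false without a hypothesis of this kind.

## VI. Conclusion

Under AC power flow, the convergence conditions of [1] hold globally with $X$ replaced by the worst-case sensitivity matrix $J^\star$. For non-incremental control this is true at every loading allowed by Assumption 1. For pseudo-gradient control it is true when $\tau L<1$, and for all slopes at light load. When the corner is dominant, neither threshold can be improved.

We have not decided the boundary case $\gamma=2/(1+L)$, and the constant $\varepsilon$ in Theorem 5(iii) is not explicit. When $\tau L\ge1$ and the load is not light, Theorem 5 gives sufficient stepsizes, but the exact threshold remains open.
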